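# Exact superfluid fraction of pancake droplet arrays in doubly-dipolar Bose-Einstein condensates

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the ground-state phase diagram of a doubly-dipolar condensate in a tube in the Thomas-Fermi limit of the three-dimensional extended Gross-Pitaevskii theory. For every nonzero angle between the dipoles, and every scattering length below the mean-field instability, the ground state is proved to form a stack of pancakes. Above an explicit line density $\mathcal N_c$ an unmodulated core threads the stack. The superfluid fraction converges to the fraction of atoms in that core. For orthogonal dipoles of equal strength it equals $1-\mathcal N_c/\mathcal N$ at line density $\mathcal N>\mathcal N_c$. Leggett's lower bound becomes exact, while his commonly used upper bound does not.

## I. Introduction

Dipolar condensates stabilized by quantum fluctuations can form droplet arrays that remain superfluid. Their phase diagram in a tube has been mapped numerically [1,2]. The superfluid fraction $f_s$ is usually estimated from Leggett's upper bound [3], which for ordinary dipoles agreed with the true value to within about 0.7% in the tests of Ref. [2].

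Particles with both a magnetic and an electric dipole moment can bind into pancake-shaped droplets [4]. Ghosh, Mishra, Santos and Nath [5] simulated 35000 such atoms in a trap elongated perpendicular to both dipoles. They found arrays of pancakes when the angle $\alpha$ between the dipoles exceeds $0.4\pi$, and called an array supersolid when Leggett's upper bound exceeds 0.1. Mukherjee *et al.* [6] found similar stacks in antidipolar condensates, also estimating $f_s$ by that bound. Stacked discs appear as well in Monte Carlo simulations of microwave-dressed molecules, where they turned out to be metastable [7]. These results are numerical, and an upper bound on $f_s$ cannot establish superfluidity.

Here we prove that pancake supersolids are ground states for every $0<\alpha\le\pi/2$, and we compute their superfluid fraction and phase boundary. The results hold in the Thomas-Fermi limit of a periodic tube of any fixed aspect ratio. They require no ansatz for the wavefunction and no dimensional reduction.

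Several tools are borrowed. Replacing a nonconvex energy by its convex envelope is standard for magnetic domains and type-I superconductors [8,9]. Parabolic dipolar profiles go back to Ref. [10], and we verify ours by the Fourier method of Refs. [11,12]. The regularity arguments adapt those of Meyers [13] and Evans [14]. The main step is to exclude thin empty walls across the core. Such walls would not affect the limiting energy, but could block the flow completely.

Sections II and III set up the interaction and the energy. Section IV studies the coarse-grained density. Section V states and proves the main theorem and gives the phase diagram, and Sec. VI summarizes.

## II. Doubly-dipolar potential

The magnetic moment $d_m$ points along $\hat z$. The electric moment points along a unit vector $\hat u$ in the $xz$ plane, at an angle $\alpha$ to $\hat z$. Let $\gamma$ be the ratio of the electric to the magnetic dipolar coupling, and put $g_d=\mu_0d_m^2/3$ and $g=4\pi\hbar^2a_s/M$. The Fourier transform of the total interaction is

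$$
g+g_d[3(\hat k\cdot\hat z)^2-1]+\gamma g_d[3(\hat k\cdot\hat u)^2-1]=-g_*+3g_d\frac{q\cdot Qq}{|k|^2},\tag{1}
$$

where $q=(k_x,k_z)$, $g_*=(1+\gamma)g_d-g$, and $Q=\hat z\hat z^{T}+\gamma\hat u\hat u^{T}$. The $2\times2$ matrix $Q$ has eigenvalues

$$
Q_\pm=\tfrac12\left[1+\gamma\pm\sqrt{1+\gamma^2+2\gamma\cos2\alpha}\right],\qquad Q_+Q_-=\gamma\sin^2\alpha .
$$

We assume $\gamma>0$ and $0<\alpha\le\pi/2$. Then $Q$ is positive definite, and $\hat y$ is the only softest direction. Nothing else about $Q$ is used. The case $\alpha=\pi/2$, $\gamma=1$ gives $Q=\mathbb 1$, which is the antidipolar interaction of Ref. [6].

## III. Extended Gross-Pitaevskii energy

The gas is periodic along $y$ and harmonically confined in $\xi=(x,z)$, with frequencies $\omega_x,\omega_z$. Quantum fluctuations contribute the energy density $\frac25g_{\rm LHY}|\Psi|^5$. As in Ref. [5], $g_{\rm LHY}>0$ is the real part of the Lee-Huang-Yang coefficient.

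For $g_*\le0$ the energy is strictly convex in the density. The ground state is then unique and independent of $y$, and $f_s=1$. From now on $g_*>0$, which is the regime of mean-field instability. Define

$$
n_0=\left(\frac{5g_*}{6g_{\rm LHY}}\right)^2,\qquad R^2=\frac{2g_*n_0}{M\omega_x\omega_z},\qquad \varepsilon=\frac{\hbar\sqrt{\omega_x\omega_z}}{2g_*n_0}.
$$

We measure densities in units of the saturation density $n_0$, lengths in $R$, and energies in $g_*n_0^2R^3$. Up to a multiple of the atom number, the energy of $\psi$, with $n=|\psi|^2$, is

$$
E_\varepsilon[\psi]=\int_\Omega\left[\varepsilon^2|\nabla\psi|^2+vn+W(n)\right]+\tfrac12\langle n,Kn\rangle,\qquad \int_\Omega n=\lambda L.\tag{2}
$$

Here $\Omega=\mathbb R^2\times(\mathbb R/L\mathbb Z)$, the physical line density is $\mathcal N=n_0R^2\lambda$, and

$$
W(n)=\frac n6-\frac{n^2}2+\frac{n^{5/2}}3=\frac n6(1-\sqrt n)^2(1+2\sqrt n)\ge0 .
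$$

The trap is $v=\xi\cdot T\xi$, with $T=\mathrm{diag}(\omega_x/\omega_z,\omega_z/\omega_x)$. The operator $K\ge0$ has symbol $q\cdot Aq/|k|^2$, where $A=(3g_d/g_*)Q$ has eigenvalues $0<a_-\le a_+$.

A ground state is a minimizer $\psi\ge0$ of (2). It exists by the direct method, since all terms are nonnegative and the trap provides compactness. The Thomas-Fermi limit is $\varepsilon\to0$ at fixed $A,T,\lambda,L$. Physically, one opens the trap at fixed scattering length and increases the atom number as $(\omega_x\omega_z)^{-3/2}$. The gas parameter does not grow in this limit.

The superfluid fraction is the linear response to a phase twist [3,15],

$$
f_s=\frac1{\lambda L}\inf_\phi\int_\Omega n\,|\hat y-\nabla\phi|^2,\tag{3}
$$

where $\phi\in H^1_{\rm loc}$ is periodic in $y$. Dropping the transverse gradient, or restricting to $\phi=\phi(y)$, gives Leggett's bounds:

$$
f^-=\frac1\lambda\int\frac{d\xi}{\langle 1/n\rangle_y}\ \le\ f_s\ \le\ f^+=\frac1{\lambda\langle1/\tilde n\rangle_y}.\tag{4}
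$$

Here $\tilde n(y)=\int n\,d\xi$, and $\langle\cdot\rangle_y$ is the average over $y$. Below, $C$ denotes constants independent of $\varepsilon$.

## IV. Coarse-grained density

The convex envelope $W_*$ of $W$ vanishes on $[0,1]$ and equals $W$ on $[1,\infty)$, where $W''=-1+\frac54\sqrt n\ge\frac14$. Put $P=W_*'$. On functions of $\xi$ alone, $K$ acts as the operator $K_0$ with symbol $q\cdot Aq/|q|^2\in[a_-,a_+]$. Therefore

$$
E_0[\rho]=\int_{\mathbb R^2}[v\rho+W_*(\rho)]+\tfrac12\langle\rho,K_0\rho\rangle\tag{5}
$$

is strictly convex and coercive. It has a unique minimizer $\rho\ge0$ of mass $\lambda$, characterized by

$$
\sigma:=v+P(\rho)+K_0\rho-\mu\ge0,\qquad\sigma\rho=0,\tag{6}
$$

for some constant $\mu$. We call $\mathcal C=\{\rho>1\}$ the *core* and $\mathcal H=\{0<\rho<1\}$ the *halo*.

**Lemma 1.** *The profile $\rho$ is continuous and compactly supported, and $\{\rho=1\}$ has zero area.*

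*Proof.* Let $\bar a=(a_++a_-)/2$ and $K'=K_0-\bar a$. Let $\Gamma$ be the inverse of $s\mapsto\bar as+P(s)$ on $[0,\infty)$, extended by zero to negative arguments. It has Lipschitz constant $1/\bar a$, and (6) reads

$$
\rho=\Gamma(\mu-v-K'\rho).
$$

The singular integral $K'$ is bounded on $L^4$ and has $L^2$ norm less than $\bar a$. By interpolation, its $L^p$ norm is less than $\bar a$ for some $p>2$. The right side is thus a contraction in both $L^2$ and $L^p$, so $\rho\in L^p$.

On $Z=\{\rho>0\}$ we have $v\le\mu+|K'\rho|$, and hence $(1+v)1_Z\in L^p$. For the difference $\delta_h\rho=\rho(\cdot+h)-\rho$ with $|h|\le1$, the fixed-point equation gives

$$
\|\delta_h\rho\|_p\le C|h|\,\|(1+v)1_Z\|_p+\bar a^{-1}\|K'\|_{p\to p}\|\delta_h\rho\|_p .
$$

So $\rho$ and $K'\rho$ lie in $W^{1,p}(\mathbb R^2)$, and are bounded and continuous. It follows that $Z$ is bounded and open.

Applying the Laplacian to $\sigma=0$ gives the uniformly elliptic equation

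$$
-\nabla\cdot\left[(A+P'(\rho)\mathbb 1)\nabla\rho\right]=2\operatorname{tr}T\quad\text{in }Z.\tag{7}
$$

Suppose that $\{\rho=1\}$ has positive area, and center discs $B_r$ at one of its density points. Then $\eta(r)=r^{-2}|B_r\setminus\{\rho=1\}|$ tends to zero, and $\nabla\rho=0$ almost everywhere on $\{\rho=1\}$. Put $D(r)=\int_{B_r}|\nabla\rho|^2$. The Caccioppoli inequality for (7) and the planar Sobolev-Poincaré inequality give, for small $r$,

$$
D(r)\le \frac C{r^2}\int_{B_{2r}}(\rho-1)^2+Cr^4\le\frac C{r^2}\Big(\int_{B_{2r}}|\nabla\rho|\Big)^2+Cr^4\le C\eta(2r)D(2r)+Cr^4 .
$$

Iteration yields $D(r)\le Cr^4$. Testing (7) with a cutoff function then gives

$$
r^2\le \frac Cr\int_{B_r}|\nabla\rho|\le C\sqrt{\eta(r)D(r)}=o(r^2),
$$

a contradiction. ∎

To find when a core exists, let $\langle\cdot\rangle_e$ be the average over unit vectors $e$ in the plane. For positive definite $2\times2$ matrices $S$, define

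$$
\mathcal G(S)=\operatorname{tr}(TS)+\left\langle\frac{e\cdot Ae}{e\cdot Se}\right\rangle_e=\operatorname{tr}(TS)+\frac{\operatorname{tr}(AS^{-1/2})}{\operatorname{tr}S^{1/2}} .\tag{8}
$$

This function is strictly convex, and it diverges as $\det S\to0$ or $\operatorname{tr}S\to\infty$. Let $S_*$ be its minimizer, and set

$$
\lambda_c=\pi\det S_* .\tag{9}
$$

**Lemma 2.** *For $\lambda\le\lambda_c$ the core is empty and*

$$
\rho=\sqrt{\lambda/\lambda_c}\,(1-\xi\cdot S^{-1}\xi)_+,\qquad S=\sqrt{4\lambda/\pi}\,S_* .\tag{10}
$$

*For $\lambda>\lambda_c$ both the core and the halo have positive area.*

*Proof.* For any $\lambda$, call the parabola in (10) $\rho_S$. It has mass $\lambda$ and Fourier transform $8\lambda J_2(\sqrt{q\cdot Sq})/(q\cdot Sq)$. We use the integral [16, Eq. 6.693.2]

$$
2\int_0^\infty J_2(k)\cos(kt)\frac{dk}k=1-2t^2+2|t|\sqrt{(t^2-1)_+}.
$$

With $t=\xi\cdot e/\sqrt{e\cdot Se}$, Fourier inversion in polar coordinates gives

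$$
K_0\rho_S(\xi)=\frac{2\lambda}\pi\left\langle\frac{e\cdot Ae}{e\cdot Se}\Big[1-2t^2+2|t|\sqrt{(t^2-1)_+}\Big]\right\rangle_e .
$$

Stationarity of $\mathcal G$ means that $T=(4\lambda/\pi)\langle(e\cdot Ae)\,ee^T/(e\cdot Se)^2\rangle_e$. So the $-2t^2$ term equals $-v$. The square-root term is nonnegative, and it vanishes on the support of $\rho_S$. Thus $\rho_S$ satisfies (6) with $P$ omitted, and it is the unique minimizer of (5) with $W_*$ omitted.

If $\lambda\le\lambda_c$, then $P(\rho_S)=0$, so $\rho=\rho_S$. If $\lambda>\lambda_c$ and $\rho\le1$ everywhere, then $\rho$ also satisfies (6) with $P$ omitted. This forces $\rho=\rho_S$, whose peak exceeds 1, a contradiction. Hence the core is nonempty. By Lemma 1 the halo is nonempty too, and both sets are open. ∎

## V. Doubly-dipolar droplet arrays

**Theorem.** *Fix $A>0$, $T$, $\lambda$ and $L$. For any family of ground states of (2), the following hold as $\varepsilon\to0$.*

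*(a) Outside the core the gas separates into saturated liquid and vacuum:*

$$
\int_{\{\rho\le1\}\times[0,L]}|n(n-1)|\to0,\qquad\int_{\mathcal H\times[0,L]}(n-\rho)^2\to L\int_{\mathcal H}\rho(1-\rho)>0 .
$$

*Moreover, $n\to\rho$ weakly in $L^2(\Omega)$. For every $\vartheta>0$, the spectral weight of $n-\rho$ outside the region $\{|q|<\vartheta|k_y|,\ |k_y|>1/\vartheta\}$ tends to zero.*

*(b) On compact subsets of $\mathcal C\times[0,L]$, $n\to\rho$ uniformly.*

*(c) Both $f_s$ and $f^-$ converge to*

$$
f_s^0=\frac1\lambda\int_{\mathcal C}\rho .\tag{11}
$$

*This limit vanishes for $\lambda\le\lambda_c$ and lies strictly between 0 and 1 for $\lambda>\lambda_c$.*

Part (a) is the precise sense in which the halo is a stack of pancakes. The modulation has full contrast, its wavelength is small compared with the radius, and its wavevectors align with $\hat y$. In particular, translation symmetry along the tube is broken for every $\lambda$.

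### A. Formation of pancakes

Put $F=n-\rho$. Using (6) and $\int F=0$, we obtain the identity

$$
E_\varepsilon[\psi]-LE_0[\rho]=\int_\Omega\left[\varepsilon^2|\nabla\psi|^2+U(n,\rho)+\sigma n\right]+\tfrac12\langle F,KF\rangle,\tag{12}
$$

where

$$
U(n,\rho)=W(n)-W_*(\rho)-P(\rho)(n-\rho)\ge\tfrac18\big(n-\max(\rho,1)\big)_+^2 .
$$

Every term on the right of (12) is nonnegative.

For a matching upper bound, take a period $\ell=L/j$ with $j$ an integer. Define $n_\ell=\rho$ over the core. Elsewhere, let $n_\ell=1$ if the fractional part of $y/\ell$ is less than $\rho(\xi)$, and $n_\ell=0$ otherwise. Then $\langle n_\ell\rangle_y=\rho$ and $W(n_\ell)=W_*(\rho)$.

The non-kinetic energy of $n_\ell$ is therefore $LE_0[\rho]+\frac12\langle n_\ell-\rho,K(n_\ell-\rho)\rangle$. The Fourier coefficients of $n_\ell-\rho$ do not depend on $\ell$, and they sit at $k_y=2\pi i/\ell$ with integer $i\ne0$. So the last term vanishes as $\ell\to0$, by dominated convergence. Now approximate $\sqrt{n_\ell}$ in $L^2\cap L^5$ by smooth normalized functions with a common compact support, and let $\varepsilon\to0$ first. This shows that

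$$
\text{each term on the right of (12) tends to zero for ground states.}\tag{13}
$$

The energy bound makes $n$ bounded in $L^1\cap L^{5/2}$. Since $\langle F,KF\rangle\to0$ and the symbol of $K$ is positive for $q\ne0$, we get $F\rightharpoonup0$ in $L^2$. Outside the core $U=W(n)$, and

$$
|n(n-1)|\le\sqrt{6W(n)}\,\sqrt n\,(1+\sqrt n).
$$

The Cauchy-Schwarz inequality gives the first limit in (a). Expanding $(n-\rho)^2$ then gives the second.

The spectral weight in $\{|q|\ge\vartheta|k_y|\}$ is at most $C_\vartheta\langle F,KF\rangle$. The same holds on any bounded set of wavevectors, after removing a neighborhood of $q=0$. That neighborhood contributes arbitrarily little because $|\hat F|\le2\lambda L$. This proves (a).

### B. The halo carries no superflow

We construct a trial phase in (3) whose gradient cancels $\hat y$ inside the pancakes. Let

$$
F_1=\min\{n,\max(\rho,1)\}-\rho .
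$$

It is bounded in $L^1\cap L^\infty$, and $\|F-F_1\|_2\to0$ by (13). Define $\chi$ by $\hat\chi=-ik_y\hat F_1/|k|^2$. The vector $k\,k_y/|k|^2-\hat y$ has squared length $|q|^2/|k|^2$, so

$$
\|\nabla\chi-F_1\hat y\|_2^2\le a_-^{-1}\langle F_1,KF_1\rangle\to0 .
$$

The Calderón-Zygmund inequality bounds $\nabla\chi$ in $L^4$. By interpolation, $\nabla\chi-F_1\hat y\to0$ in $L^{10/3}$. Also, $\chi$ has zero mean in $y$ and $F_1\rightharpoonup0$. Hence $\chi\rightharpoonup0$ in $W^{1,4}$, and $\chi\to0$ locally uniformly.

Take $\phi=b\chi$, with $b(\xi)$ smooth and compactly supported in $\{\rho<1\}$. Then

$$
\hat y-\nabla\phi=\left[1-b(1-\rho)+b(1-n)_+\right]\hat y+o(1)\quad\text{in }L^{10/3}.
$$

The error does not contribute to (3), because $n$ is bounded in $L^{5/2}$. Neither does the term $b(1-n)_+$, by part (a). Weak convergence of $n$ gives

$$
\limsup f_s\le\frac1\lambda\int\rho\,[1-b(1-\rho)]^2 .
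$$

Let $b(1-\rho)$ tend boundedly to the indicator of $\{\rho<1\}$. Since $\{\rho=1\}$ has zero area,

$$
\limsup f_s\le f_s^0 .\tag{14}
$$

### C. The core has no walls

An empty wall of thickness $\varepsilon$ costs energy of order $\varepsilon$, so (13) does not exclude it. We use minimality on all length scales down to $\varepsilon$.

For $m>1$, put $W(n|m)=W(n)-W(m)-W'(m)(n-m)$. Fix a compact interval $J\subset(1,\infty)$. Since $W\ge W_*$, and $W_*''\ge\frac14$ above 1,

$$
C^{-1}W(n|m)\le|n-m|^2+|n-m|^{5/2}\le C\,W(n|m)\qquad(n\ge0,\ m\in J).\tag{15}
$$

Extend $n$ periodically to $\mathbb R^3$. Consider concentric balls $B_r$ whose center lies over the support of $\rho$. Write $\langle\cdot\rangle_r$ for the average over $B_r$, and define

$$
m_r=\langle n\rangle_r,\qquad O(r)=\langle|n-m_r|\rangle_r,\qquad X(r)^2=\left\langle\varepsilon^2|\nabla\psi|^2+W(n|m_r)\right\rangle_r,
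$$

$$
Y(r)=X(r)+\sup_{s\ge r}(r/s)^{1/2}O(s)+r^{1/2}.
$$

The supremum controls the dipolar field of distant atoms, as follows. Suppose that $m=m_r\in J$ and $Y=Y(r)\le1$. Rescale $B_r$ to $B_1$, and let $u=(n-m)/Y$ in $B_1$ and $u=0$ outside. Then $\|u\|_2\le C$, and in $B_{3/4}$

$$
v+Kn=\text{const}+Y(\mathcal Ku+h),\qquad\|h\|_{C^3(B_{3/4})}\le C.\tag{16}
$$

Here $\mathcal K$ is the operator on $\mathbb R^3$ with the same symbol as $K$.

To see (16), note that the kernel of $\mathcal K$ is smooth and homogeneous of degree $-3$ away from the origin. A constant density produces no field gradient. So the first three derivatives of the field of $n-Yu$ are bounded by

$$
C\sum_{i\ge1}2^{-i}\langle|n-m|\rangle_{2^ir}\le C\sum_{i\ge1}2^{-i}\,2^{i/2}Y\le CY .
$$

The first inequality follows by telescoping the means $m_{2^ir}$. The rescaled derivatives of the trap are at most $Cr\le CY^2$.

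**Lemma 3.** *There are $\theta\in(0,\frac12)$ and $\delta>0$ such that, for every ground state, the conditions $m_r\in J$, $Y(r)\le\delta$ and $\varepsilon\le\delta r$ imply $Y(\theta r)\le\frac12Y(r)$.*

*Proof.* Let $\theta$ be a power of $\frac12$, to be fixed at the end. Suppose that no $\delta$ works. Then there is a sequence of ground states and balls with $Y_j=Y(r_j)\to0$, $\tau_j=\varepsilon_j/r_j\to0$ and $m_j:=m_{r_j}\to m\in J$, for which $Y(\theta r_j)>Y_j/2$. Rescale as in (16), and set

$$
\mathcal L_j(u)=Y_j^{-2}\left[\tau_j^2\big|\nabla\sqrt{m_j+Y_ju}\,\big|^2+W(m_j+Y_ju\,|\,m_j)\right].
$$

Then $\int_{B_1}\mathcal L_j(u_j)\le|B_1|$. Along a subsequence, $u_j\rightharpoonup u$ in $L^2$, $h_j\to h$ in $C^2(B_{3/4})$, and $\mathcal L_j(u_j)$ converges weakly to a measure $\nu$. Put $w=W''(m)\ge\frac14$.

*Step 1: lower bound.* For smooth $\varphi$, bound $W$ from below by the tangent to $W_*$ at $m_j+Y_j\varphi$. In the limit this gives $\nu\ge w(\varphi u-\varphi^2/2)$. Hence

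$$
\nu\ge\tfrac w2u^2\quad\text{as measures on }B_1.\tag{17}
$$

*Step 2: comparison.* Choose $t\in(\frac23,\frac34)$ with $\nu(\partial B_t)=0$. Take a smooth cutoff $0\le\eta\le1$, equal to 1 on $B_t$ and supported in $B_{t+d}\subset B_{3/4}$, with $|\nabla\eta|^2\le C_d\eta$. Let $\Sigma$ be the closed shell between the two spheres.

For smooth $\varphi$, put $p_j=\eta(\varphi+c_j-u_j)$, with the constant $c_j$ chosen so that $\int p_j=0$. Then $c_j\to c=\int\eta(u-\varphi)/\int\eta$. The density $m_j+Y_j(u_j+p_j)$ is nonnegative and conserves the mass. Minimality gives

$$
\int_{B_{t+d}}\mathcal L_j(u_j)\le\int_{B_{t+d}}\mathcal L_j(u_j+p_j)+\langle p_j,\mathcal Ku_j+h_j\rangle+\tfrac12\langle p_j,\mathcal Kp_j\rangle+o(1).\tag{18}
$$

The last term is the interaction of $p_j$ with its periodic images, which is $O(r_j^3)$.

In $B_t$, the integrand on the right tends to $\frac w2(\varphi+c)^2$. In $\Sigma$, the new density is $(1-\eta)n+\eta n'$, where $n'=m_j+Y_j(\varphi+c_j)\ge1$. It satisfies

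$$
\big|\nabla\sqrt{(1-\eta)n+\eta n'}\,\big|^2\le3|\nabla\sqrt n|^2+3|\nabla\sqrt{n'}|^2+\frac{3|\nabla\eta|^2(n-n')^2}{4\eta n'} .
$$

The last two terms contribute $O(\tau_j^2)$ to the integral. Together with (15), this bounds the shell contribution in the limit by $C\nu(\Sigma)+C\int_\Sigma(\varphi+c)^2$, with $C$ independent of $d$.

For the nonlocal terms, put $z_j=u_j-u\rightharpoonup0$ and $p=\eta(\varphi+c-u)$. They equal

$$
\langle p,\mathcal Ku+h\rangle+\tfrac12\langle p,\mathcal Kp\rangle-\tfrac12\langle\eta z_j,\mathcal K\eta z_j\rangle-\langle\eta z_j,\mathcal K(1-\eta)z_j\rangle+o(1).
$$

The third term is nonpositive. In the fourth, the interaction between $B_t$ and $B_1\setminus B_{t+d}$ tends to zero, because the kernel is bounded there and defines a compact operator. The remaining interactions involve $\Sigma$, and by (15) they are at most $C\nu(\Sigma)^{1/2}$ in the limit.

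Now take $\zeta\in C_c^\infty(B_t)$ with $\int\zeta=0$. In (18), let $j\to\infty$, then $\varphi\to u+\zeta$ in $L^2$, and finally $d\to0$. We obtain

$$
\nu(B_t)\le\frac w2\int_{B_t}(u+\zeta)^2+\langle\zeta,\mathcal Ku+h\rangle+\tfrac12\langle\zeta,\mathcal K\zeta\rangle .
$$

Taking $\zeta=0$ and using (17) shows that $\nu=\frac w2u^2$ on $B_t$. Taking small $\zeta$ of either sign then shows that

$$
(w+\mathcal K)u+h=\text{const}\quad\text{in }B_t .
$$

*Step 3: decay.* The function $(w+\mathcal K)u$ is thus bounded in $L^2(\mathbb R^3)$ and in $C^2(B_{2/3})$. The symbol of $(w+\mathcal K)^{-1}$ is smooth away from the origin and homogeneous of degree zero. This inverse is therefore a multiple of the identity plus a singular integral with a smooth kernel. Splitting $(w+\mathcal K)u$ with a cutoff gives $|\nabla u|\le C$ in $B_{1/2}$, with $C$ independent of $\theta$.

For $s\le\frac12$, use the identity

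$$
\langle W(n|m_{sr_j})\rangle_{sr_j}=\langle W(n|m_j)\rangle_{sr_j}-W(m_{sr_j}|m_j)
$$

and $\nu=\frac w2u^2$. They give

$$
\lim_j\frac{X(sr_j)^2}{Y_j^2}=\frac w2\left(\langle u^2\rangle_s-\langle u\rangle_s^2\right)\le Cs^2 .
$$

By (15), $O\le CX$ at these radii. Also, $O(s)\le16\,O(s')$ whenever $s\le s'\le2s$. So the finitely many dyadic radii in $[\theta r_j,r_j]$ control $O$ on that whole interval. Radii above $r_j$, and the term $r^{1/2}$, gain a factor $\theta^{1/2}$ by the definition of $Y$. Hence

$$
\limsup_j Y(\theta r_j)/Y_j\le C_*\theta^{1/2},
$$

with $C_*$ independent of $\theta$. Choosing $C_*\theta^{1/2}<\frac12$ gives a contradiction. ∎

*Proof of (b).* Fix a compact subset of $\mathcal C$, and choose $J$ to contain the values of $\rho$ on it in its interior. All estimates below are uniform over centers above this set.

On the core, $U=W(n|\rho)$. So (13) and (15) give $n\to\rho$ in $L^2\cap L^{5/2}$ on a fixed neighborhood of the set, and $\varepsilon\nabla\psi\to0$ in $L^2$. Let $\operatorname{osc}_s\rho$ be the oscillation of $\rho$ on $B_s$. For a small fixed $s_0$ and any fixed $r_0<s_0$,

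$$
\limsup_{\varepsilon\to0}Y(r_0)\le C\operatorname{osc}_{r_0}\rho+2\sup_{r_0\le s\le s_0}(r_0/s)^{1/2}\operatorname{osc}_s\rho+Cr_0^{1/2}.
$$

For $s\ge s_0$ we used $O(s)\le2m_s\le C$. The right side vanishes as $r_0\to0$, since $\rho$ is uniformly continuous. Given a small $\beta>0$, we can therefore fix $r_0$ so that $Y(r_0)\le\beta$ and $m_{r_0}$ is within $\beta$ of the central value of $\rho$, for all small $\varepsilon$.

Apply Lemma 3 at the radii $r_i=\theta^ir_0$. It gives

$$
Y(r_i)\le2^{-i}\beta,\qquad|m_{r_{i+1}}-m_{r_i}|\le\theta^{-3}2^{-i}\beta,
$$

so the means stay in $J$. Stop at the first radius $r$ with $\tau=\varepsilon/r>\delta$. Then $\tau\le\delta/\theta$, $Y(r)\le\beta$, and $m=m_r$ is within $C\beta$ of the central value of $\rho$.

Rescale this last ball to $B_1$. Since $\tau>\delta$, we have $\|\psi-\sqrt m\|_{H^1(B_1)}\le C\beta$. By (16), the Gross-Pitaevskii equation in $B_{3/4}$ reads

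$$
\tau^2\nabla^2\psi=(\Phi+c)\psi,\qquad \Phi=W'(n)-W'(m)+Y(\mathcal Ku+h),
$$

with $c$ a constant. The embedding $H^1\subset L^6$ gives $\|\Phi\|_2\le C\beta$. Testing the equation with a fixed positive bump gives $|c|\le C\beta$.

Thus $\nabla^2\psi$ is $O(\beta)$ in $L^{3/2}$. Interior elliptic estimates bound $\psi$ in $L^{14}(B_{1/2})$, so $\nabla^2\psi$ is $O(\beta)$ in $L^{7/4}(B_{1/2})$. Since $W^{2,7/4}\subset L^\infty$ in three dimensions, $|\psi-\sqrt m|\le C\beta$ at the center. As $\beta$ is arbitrary, (b) follows. ∎

*Proof of (c).* Restrict the integral defining $f^-$ in (4) to a compact subset of the core and apply (b). Exhausting the core gives $\liminf f^-\ge f_s^0$. With (14) and $f^-\le f_s$, this proves (11). The last statement is Lemma 2. ∎

### D. Phase diagram

In physical units, the boundary between the incoherent array ($f_s\to0$) and the supersolid is

$$
\mathcal N_c=\Lambda\,\frac{\pi\mu_0d_m^2\,n_0^2}{M\omega_x\omega_z}.\tag{19}
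$$

Here $\Lambda=2\det S_*$, with $S_*$ computed from (8) using $Q$ in place of $A$. This follows because multiplying $A$ by $a$ multiplies $S_*$ by $\sqrt a$. The number $\Lambda$ depends only on $\alpha$, $\gamma$ and $\omega_x/\omega_z$.

For a round tube, $S_*$ is diagonal in the eigenbasis of $Q$, by symmetry and uniqueness. Write its eigenvalues as $R_\pm^2$, and put $\kappa=R_+/R_-$. Stationarity of (8) gives

$$
2R_-R_+(R_-+R_+)^2=Q_-\kappa(2+\kappa)+Q_+=Q_+\frac{1+2\kappa}{\kappa^2}+Q_- .
$$

Therefore

$$
\Lambda=\frac12\left(Q_-\kappa+\frac{Q_+}\kappa\right),\qquad\frac{Q_+}{Q_-}=\frac{\kappa^2(\kappa^2+2\kappa-1)}{1+2\kappa-\kappa^2},
$$

where the second equation has exactly one root in $[1,1+\sqrt2)$.

The scattering length enters (19) only through $n_0$, which grows from zero as $a_s$ is lowered past the instability. At fixed line density one thus passes from a uniform condensate to a supersolid and then to an incoherent array. This is the sequence found numerically in Refs. [5,6]. The supersolid window does not close in the Thomas-Fermi limit.

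For $\alpha=\pi/2$ and $\gamma=1$, the superfluid fraction is fully explicit at any trap anisotropy. Here $A=a\mathbb 1$ and $K_0=a$, so (6) becomes

$$
a\rho+P(\rho)=(\mu-v)_+ .
$$

The set $\{v<t\}$ has area $\pi t$, because $\det T=1$. A core exists exactly when $\mu>a$. The halo is then the annulus $\mu-a<v<\mu$, on which $\rho=(\mu-v)/a$. Its area is $\pi a$ and its mass is $\pi a/2$, whatever the value of $\mu$. Hence $\lambda_c=\pi a/2$, $\Lambda=1$, and

$$
\boxed{\,f_s\to\left(1-\frac{\mathcal N_c}{\mathcal N}\right)_+,\qquad\mathcal N_c=\frac{\pi\mu_0d_m^2\,n_0^2}{M\omega_x\omega_z}\,}\tag{20}
$$

The normal component saturates at the line density $\mathcal N_c$, and all further atoms add to the superfluid component.

### E. Leggett's upper bound

The estimate used in Refs. [5,6] is not sharp anywhere in the supersolid phase of this limit. For $\lambda>\lambda_c$, put $\lambda_s=\int_{\mathcal C}\rho$ and $\lambda_n=\lambda-\lambda_s$, and define

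$$
H(y)=\int_{\mathcal H}\min(n,1)\,d\xi\in[0,|\mathcal H|].
$$

By (13) and (a), $\langle H\rangle_y\to\lambda_n$. By (b), $\tilde n(y)\ge\lambda_s+H(y)-o(1)$ uniformly in $y$. Convexity of $1/x$ gives

$$
\frac1{\lambda_s+H}\le\frac1{\lambda_s}\left(1-\frac H{\lambda_s+|\mathcal H|}\right).
$$

Averaging over $y$, we find

$$
\liminf f^+\ge f_s^0\,\frac{\lambda_s+|\mathcal H|}{\lambda_s+|\mathcal H|-\lambda_n}>f_s^0 .
$$

In the case (20), $|\mathcal H|=2\lambda_c$ and $\lambda_n=\lambda_c$, so

$$
\liminf f^+\ge1-(\mathcal N_c/\mathcal N)^2 .
$$

Near the threshold, $f^+$ thus overestimates $f_s$ by a factor of about two or more. The reason is that the column density counts atoms in the pancakes, which carry no current along the tube.

## VI. Summary

In the Thomas-Fermi limit of a doubly-dipolar tube, pancake stacks form at every nonzero angle between the dipoles once the gas is mean-field unstable. They are supersolid precisely above the line density (19). Their superfluid fraction is the mass fraction of an unmodulated core, and for the antidipolar interaction it reduces to (20).

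The results concern the extended Gross-Pitaevskii functional, with the ratio of tube length to radius arbitrary but fixed. We have not proved that the stack is exactly periodic, and we give no convergence rate. The formulas are therefore not quantitative predictions for the 35000-atom clouds of Ref. [5], and they do not locate the transitions between different droplet numbers found there. The case $\alpha=0$, where the softest direction is degenerate, is not covered.
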